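\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\bf Archimedean Copula Random Fields for Discrete Geostatistical Data: Existence and Obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when a classical Archimedean copula, with a parameter that varies with distance, can be the exact copula of every pair of sites in a random field. For the Gumbel family we prove an analogue of Schoenberg's theorem. Let Kendall's $\tau$ be given by $(1-\tau)^2/\tau=c\gamma$. Then the field exists for all $c>0$ if and only if $\gamma$ is a variogram. The construction is explicit and accepts arbitrary spatially varying marginals, including discrete ones. It yields stationary, isotropic, mixing fields in every dimension, and it extends to the Galambos family and to outer power Archimedean families. We also solve the trivariate problem exactly: three Gumbel copulas are compatible if and only if $-\log\tau$ satisfies the triangle inequality. The Clayton, Frank and Joe families behave differently. No stationary process with these pair copulas is mean square differentiable, and their attainable smoothness falls short of differentiability by a fixed H\"older exponent.
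\end{abstract}

\noindent{\it Compatibility; Copula functions; Count data; Max-stable processes; Tail dependence; Variograms.}

\section{Introduction}

Counts, presence indicators and ordinal scores are often recorded at scattered sites of a continuous region. A model for such data should let the analyst choose the marginal distributions, usually through covariates, and should describe how dependence weakens with distance. It should also be a stochastic process, so that estimation and prediction refer to one probability law.

Spatial generalized linear mixed models (Diggle et al., 1998) and Gaussian copula models (Madsen, 2009) obtain such a process from a latent Gaussian field. Their validity is easy to check, since it reduces to positive definiteness. However, the Gaussian copula treats high and low values alike and has no tail dependence. For two variables the usual remedy is an Archimedean copula, such as the Gumbel or Clayton copula. It is therefore natural to describe spatial dependence by one bivariate copula for each lag (B\'ardossy, 2006), drawn from one of these families. The difficulty is that bivariate distributions chosen separately need not be the margins of any joint distribution. This is known as the compatibility problem for copulas (Joe, 1997; Durante et al., 2007) and as the internal consistency problem in geostatistics (Matheron, 1989; Emery and Lantu\'ejoul, 2026). The review by B\"ucher and Klein (2026) treats consistency at the process level as a central obstacle for spatial copula modeling.

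Existing constructions give up part of the goal. Multivariate Archimedean copulas are exchangeable. Nested versions (Tawn, 1990; Joe, 1997) keep all pairs within the family, but allow only $n-1$ parameters for $n$ sites, arranged on a tree. Vines (Joe, 1996; Gr\"aler, 2014) have one parameter per pair, but prescribe only $n-1$ of the bivariate margins. The nearest-neighbor mixture processes (NNMPs) of Zheng et al.\ (2021a, 2021b) use distance-dependent Gumbel and Clayton copulas as mixture components. The resulting process depends on an ordered reference set, and its pair distributions are in general different from the components. The fields of Reich and Shaby (2012) and Bevilacqua et al.\ (2024) are built by analogy with the Gumbel and Clayton copulas, but their pair copulas lie outside these families.

In this paper we require every pair of sites to have exactly the stated copula, and we obtain three results. First, the Gumbel family admits such a field for every variogram, and the variogram condition is necessary once a free scale parameter is included. We know of no earlier stationary field whose pairs are all exactly Gumbel, with dependence passing continuously from complete to none. Second, we find the exact compatibility region of three Gumbel copulas. The same argument shows that the exponential link used by Zheng et al.\ (2021b) is attained on a line by the Gumbel family and not by the Clayton family. Third, we prove that no choice of link gives a differentiable stationary Clayton, Frank or Joe process.

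The construction builds on two earlier ideas. Engelke et al.\ (2015) introduced Brown--Resnick processes (Kabluchko et al., 2009) with a random variogram. Barndorff-Nielsen et al.\ (1982) showed that generalized logistic laws are normal mixtures whose mixing variable is an infinite sum of exponentials. For a single pair of sites, their identity is the one we use. The new step is to show that the mixing variables of all pairs can be realized together as one random variogram.

Section 2 sets out the compatibility problem for discrete data. Section 3 contains the results for the Gumbel family, and Section 4 those for the Clayton, Frank and Joe families. Section 5 discusses what remains open.

\section{Pairwise copula models for discrete data}

\subsection{Modeling framework}

Let $\D$ be a set of sites, and assign a bivariate copula $C_{s,s'}$ to each pair of distinct sites. The assignment is \emph{compatible} if there is a process $\{U(s):s\in\D\}$ such that $(U(s),U(s'))$ has distribution function $C_{s,s'}$ for all $s\ne s'$.

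Given such a process and distribution functions $Q_s$ on the integers, put $Y(s)=Q_s^{-1}(U(s))$. Then $Y(s)$ has distribution function $Q_s$, and
\begin{equation}\label{eq:pmf}
\Pr\{Y(s)=y,\,Y(s')=y'\}=\sum_{i,j\in\{0,1\}}(-1)^{i+j}\,C_{s,s'}\big(Q_s(y-i),\,Q_{s'}(y'-j)\big).
\end{equation}
A discrete marginal uses only some values of the copula, so compatibility might seem more than is needed. It is exactly what is needed if the model is to be valid for every choice of marginals.

\begin{prop}\label{prop:discrete}
Let $\D$ be finite. The copulas $C_{s,s'}$ are compatible if and only if, for every choice of finitely supported marginals $Q_s$, the tables \eqref{eq:pmf} are the bivariate margins of a joint distribution.
\end{prop}

\subsection{Copula families and variograms}

Table \ref{tbl:fam} lists the families that we consider. The Gumbel copula has Kendall's $\tau=1-\alpha$. For the Gumbel and Galambos families we allow the limiting values $\alpha=0$ and $\theta=\infty$, which give the copula $\min(u,v)$. For the other families $\theta$ is finite.

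\begin{table}[ht]
\centering
\caption{Bivariate copula families. Here $w=-\log u$, $w'=-\log v$, $\bar u=1-u$ and $\bar v=1-v$.}
\label{tbl:fam}
\medskip
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
\hline
Family & $C(u,v)$ & Parameter\\
\hline
Gumbel & $\exp\{-(w^{1/\alpha}+w'^{1/\alpha})^{\alpha}\}$ & $0<\alpha<1$\\
Galambos & $uv\exp\{(w^{-\theta}+w'^{-\theta})^{-1/\theta}\}$ & $\theta>0$\\
Clayton & $(u^{-\theta}+v^{-\theta}-1)^{-1/\theta}$ & $\theta>0$\\
Frank & $-\theta^{-1}\log\{1-(1-e^{-\theta u})(1-e^{-\theta v})/(1-e^{-\theta})\}$ & $\theta>0$\\
Joe & $1-(\bar u^{\theta}+\bar v^{\theta}-\bar u^{\theta}\bar v^{\theta})^{1/\theta}$ & $\theta\ge1$\\
\hline
\end{tabular}
\end{table}

A \emph{variogram} on $\D$ is a symmetric kernel $\gamma$ with $\gamma(s,s)=0$ such that $\sum_{i,j}b_ib_j\gamma(s_i,s_j)\le0$ whenever $\sum_ib_i=0$. Equivalently, $\gamma(s,s')=\frac12\E\{Z(s)-Z(s')\}^2$ for some centered Gaussian process $Z$. Schoenberg (1938) proved that a symmetric kernel $\gamma$ with zero diagonal is a variogram if and only if $e^{-c\gamma}$ is positive definite for all $c>0$. This settles the compatibility of Gaussian copulas with correlations $e^{-c\gamma}$.

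\section{Gumbel random fields}

\subsection{Construction from a variogram}

For the Gumbel family, the role of $e^{-x}$ is played by the solution in $(0,1]$ of $(1-\tau)^2/\tau=x$, namely
\begin{equation}\label{eq:link}
\tau(x)=\Big\{1+\tfrac12x+\tfrac12\sqrt{x(x+4)}\Big\}^{-1}=\exp\big\{-2\operatorname{arsinh}(\sqrt x/2)\big\},\qquad x\ge0 .
\end{equation}

\begin{theorem}\label{thm:gumbel}
Let $\gamma$ be a nonnegative symmetric kernel with zero diagonal on an arbitrary set $\D$.
\begin{enumerate}
\item[(a)] The Gumbel copulas with Kendall's tau $\tau(c\gamma(s,s'))$ are compatible for all $c>0$ if and only if $\gamma$ is a variogram.
\item[(b)] If $\gamma$ is a variogram, the Galambos copulas with $\theta=\gamma(s,s')^{-1/2}$ are compatible.
\item[(c)] The fields in (a) and (b) can be chosen so that their law is invariant under every bijection of $\D$ that preserves $\gamma$. If $\D=\R^d$, $\gamma$ depends only on $s-s'$, and $\gamma\to\infty$ as $\|s-s'\|\to\infty$, then they are stationary and mixing.
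\end{enumerate}
\end{theorem}

The fields are explicit. Absorb $c$ into $\gamma$. Put $\beta=\tau(\gamma)-1$ in the Gumbel case and $\beta=\sqrt\gamma$ in the Galambos case, and define
\begin{equation}\label{eq:ck}
c_k(s,s')=\frac{\beta(s,s')^2}{k\{k+\beta(s,s')\}},\qquad k=1,2,\dots
\end{equation}
We show that every $c_k$ is a variogram. Fix a site $o$. Let $Z_k$ be centered Gaussian processes with variograms $c_k$ and $Z_k(o)=0$, and let $\varepsilon_k$ be standard exponential variables, all independent. Set
\begin{equation}\label{eq:X}
X(s)=\exp\sum_{k\ge1}\big\{\sqrt{\varepsilon_k}\,Z_k(s)-\varepsilon_k\,c_k(s,o)\big\}.
\end{equation}
Finally, take independent copies $X^{(1)},X^{(2)},\dots$ of $X$ and the arrival times $\pi_1<\pi_2<\cdots$ of an independent unit rate Poisson process. The field is
\begin{equation}\label{eq:U}
U(s)=\exp\Big\{-\inf_{i\ge1}\ \pi_i/X^{(i)}(s)\Big\}.
\end{equation}

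On $n$ sites the variograms form a cone with nonempty interior in $\R^{n(n-1)/2}$. The theorem therefore gives a multivariate family that is closed under margins, has Gumbel bivariate margins, and has one free parameter for each pair. Since ultrametrics are variograms, it covers the pair parameters of every nested Gumbel copula without independent pairs. Replacing $U$ by $1-U$ moves the dependence to the lower tail. The frailty construction of Archimax copulas (Charpentier et al., 2014) gives further Archimedean families.

\begin{cor}\label{cor:outer}
Let $\psi$ be the Laplace transform of a positive random variable, let $\gamma$ be a variogram, and put $\alpha=1-\tau(\gamma(s,s'))$. Then the outer power Archimedean copulas
$\psi\big[\{\psi^{-1}(u)^{1/\alpha}+\psi^{-1}(v)^{1/\alpha}\}^{\alpha}\big]$ are compatible.
\end{cor}

\begin{example}
\textit{Gumbel field with negative binomial marginals.} On $\R^d$, take $\gamma(s,s')=(\|s-s'\|/\phi)^\nu$ with $\phi>0$ and $0<\nu\le2$. Then $U$ is stationary, isotropic and mixing, and it is mean square differentiable when $\nu=2$. Let $Q_s$ be negative binomial with a mean that depends on covariates. The count field $Y(s)=Q_s^{-1}(U(s))$ has these marginals and the closed-form pair probabilities \eqref{eq:pmf} at all distances. Its law involves no reference set and no ordering. A pairwise likelihood (Heagerty and Lele, 1998) with $n$ sites and $L$ neighbors per site takes $4nL$ copula evaluations, and each of its factors is a true margin of the process.
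\end{example}

\subsection{Three sites and the exponential link}

For three sites, the compatibility region can be found exactly, without a free scale parameter.

\begin{theorem}\label{thm:three}
\begin{enumerate}
\item[(a)] Three Gumbel copulas with Kendall's taus $\tau_{12},\tau_{13},\tau_{23}\in(0,1)$ are compatible if and only if
\begin{equation}\label{eq:super}
\tau_{ik}\ge\tau_{ij}\,\tau_{jk}\qquad\text{whenever }\{i,j,k\}=\{1,2,3\}.
\end{equation}
\item[(b)] For each $\phi>0$ there is a stationary mixing process on $\R$ whose pair copula at lag $h$ is Gumbel with Kendall's tau $e^{-|h|/\phi}$.
\item[(c)] If three Clayton copulas are compatible, then \eqref{eq:super} holds with $\theta_{ij}/(1+\theta_{ij})$ in place of $\tau_{ij}$.
\end{enumerate}
\end{theorem}

Zheng et al.\ (2021b) set Kendall's tau equal to $e^{-|h|/\phi}$ in both their Gumbel and their Clayton components. On a line, the Gumbel specification is attained by a process, and it lies on the boundary of \eqref{eq:super}. In higher dimensions, Example 1 with $\nu=2$ gives a valid link with $-\log\tau=\|h\|/\phi+O(\|h\|^3)$.

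The Clayton specification has $\theta/(1+\theta)=2/(1+e^{|h|/\phi})$, which violates part (c) at any three equally spaced collinear sites. This is not a defect of the NNMP, which does not require its components to be compatible. It does show that those Clayton copulas cannot be read as the pair copulas of a process.

\section{Clayton, Frank and Joe processes}

One might try to repair the Clayton model by changing the link. For instance, $\theta(h)=\phi/|h|$ passes the test in Theorem \ref{thm:three}(c), and $\theta^{-2}$ is a variogram. Moreover, the reflected Galambos field with this link exists by Theorem \ref{thm:gumbel}(b), and it has the same lower tail limit $(x^{-\theta}+y^{-\theta})^{-1/\theta}$ as the Clayton copula. Nevertheless, no link this smooth is possible.

\begin{theorem}\label{thm:rough}
There are an even integer $N$ and constants $\kappa\in(0,1)$ and $\theta_0<\infty$ such that the following holds when $C_\theta$ is the Clayton, Frank or Joe family.
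\begin{enumerate}
\item[(a)] Let $(U_0,\dots,U_N)$ be a random vector in which $(U_t,U_{t+j})$ has distribution function $C_{\theta_j}$, for $j\in\{1,2,N\}$ and $0\le t\le N-j$. If $\theta_N\ge\theta_0$, then $\theta_1\le N^{1-\kappa}\theta_N$.
\item[(b)] Let $\{U(t):t\in\R\}$ be a process in which $(U(t),U(t+h))$ has distribution function $C_{\theta(h)}$ for all $t$ and all small $h>0$, where $\theta(h)\to\infty$ as $h\downarrow0$. Then there are constants $B,b>0$ such that, for all small $h$,
\[
\theta(h)\le B\,h^{\kappa-1}\qquad\text{and}\qquad \E|U(t+h)-U(t)|\ge b\,h^{1-\kappa}.
\]
In particular, $U$ is not mean square differentiable.
\end{enumerate}
\end{theorem}

The condition $\theta(h)\to\infty$ says only that there is no nugget effect. The theorem applies to fields on $\R^d$ by restriction to a line. For discrete data, it implies that the variogram of each indicator $1\{U(t)\le u\}$, $0<u<1$, is at least of order $h^{1-\kappa}$. These three families thus cannot reproduce the linear indicator variogram of a map whose regions have smooth boundaries. The Gumbel field with $\nu=2$ does have a linear indicator variogram, because $u-C(u,u)=u-u^{2^\alpha}$ is of order $\alpha$. By Proposition \ref{prop:discrete}, a violation of (a) is already visible in a suitable finite discretization.

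The obstruction comes from a corner of the unit square. Magnified near that corner, the three families have a common limit, which is a measure on pairs of nonnegative numbers. If $\theta(h)$ were proportional to $1/h$, the short lags would force the magnified paths to be straight lines while they stay away from zero. The long lag would then force steep paths that reach zero to leave it much faster than the short lags permit.

\section{Discussion}

The Gumbel copula can serve as the pair distribution of a spatial process, with a validity condition that is already familiar in geostatistics. The same holds for the Galambos copula. Both give discrete-valued fields with arbitrary marginals, dependence in one chosen tail, and closed-form pair probabilities. Among the Gumbel, Clayton, Frank and Joe families, only the first supports a nonconstant differentiable stationary field.

Several questions are left open. Theorem \ref{thm:rough} does not decide whether sufficiently rough Clayton, Frank or Joe processes without a nugget exist, and its proof gives no useful value of $\kappa$. The stationary Gumbel fields of Theorem \ref{thm:gumbel} have Kendall's tau decaying no faster than $\|h\|^{-2}$ when $\gamma$ is continuous, since such variograms grow at most quadratically. Theorem \ref{thm:three} attains exponential decay on a line, but we do not know whether this is possible in the plane. Finally, we obtain closed-form probabilities for pairs only. Full likelihood inference for these fields would need simulation, whereas the NNMP has an explicit likelihood.

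\section*{Supplementary Material}

Complete proofs of all results are given in Sections A--D, after the references.

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

B\'ardossy, A. (2006). Copula-based geostatistical models for groundwater quality parameters. \textit{Water Resources Research}, 42, W11416.

Barndorff-Nielsen, O., Kent, J., and S\o rensen, M. (1982). Normal variance-mean mixtures and $z$ distributions. \textit{International Statistical Review}, 50, 145--159.

Berg, C., Christensen, J. P. R., and Ressel, P. (1984). \textit{Harmonic Analysis on Semigroups}. Springer.

Bevilacqua, M., Alvarado, E., and Caama\~no-Carrillo, C. (2024). A flexible Clayton-like spatial copula with application to bounded support data. \textit{Journal of Multivariate Analysis}; arXiv:2305.18166.

B\"ucher, A., and Klein, N. (2026). Copulas for geostatistical data: foundations, modeling principles and statistical inference. arXiv:2607.23063.

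Charpentier, A., Foug\`eres, A.-L., Genest, C., and Ne\v{s}lehov\'a, J. G. (2014). Multivariate Archimax copulas. \textit{Journal of Multivariate Analysis}, 126, 118--136.

de Haan, L. (1984). A spectral representation for max-stable processes. \textit{Annals of Probability}, 12, 1194--1204.

Diggle, P. J., Tawn, J. A., and Moyeed, R. A. (1998). Model-based geostatistics. \textit{Applied Statistics}, 47, 299--350.

Dombry, C., Engelke, S., and Oesting, M. (2016). Exact simulation of max-stable processes. \textit{Biometrika}, 103, 303--317.

Durante, F., Klement, E. P., and Quesada-Molina, J. J. (2007). Copulas: compatibility and Fr\'echet classes. arXiv:0711.2409.

Emery, X., and Lantu\'ejoul, C. (2026). On the compatibility between the spatial moments and the codomain of a real random field. arXiv:2602.03740.

Engelke, S., Kabluchko, Z., and Schlather, M. (2015). Maxima of independent, non-identically distributed Gaussian vectors. \textit{Bernoulli}, 21, 38--61.

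Gr\"aler, B. (2014). Modelling skewed spatial random fields through the spatial vine copula. \textit{Spatial Statistics}, 10, 87--102.

Heagerty, P. J., and Lele, S. R. (1998). A composite likelihood approach to binary spatial data. \textit{Journal of the American Statistical Association}, 93, 1099--1111.

Joe, H. (1996). Families of $m$-variate distributions with given margins and $m(m-1)/2$ bivariate dependence parameters. \textit{IMS Lecture Notes--Monograph Series}, 28, 120--141.

Joe, H. (1997). \textit{Multivariate Models and Dependence Concepts}. Chapman \& Hall.

Kabluchko, Z., Schlather, M., and de Haan, L. (2009). Stationary max-stable fields associated to negative definite functions. \textit{Annals of Probability}, 37, 2042--2065.

Madsen, L. (2009). Maximum likelihood estimation of regression parameters with spatially dependent discrete data. \textit{Journal of Agricultural, Biological, and Environmental Statistics}, 14, 375--391.

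Matheron, G. (1989). The internal consistency of models in geostatistics. In \textit{Geostatistics} (M. Armstrong, ed.), 21--38. Kluwer.

Reich, B. J., and Shaby, B. A. (2012). A hierarchical max-stable spatial model for extreme precipitation. \textit{Annals of Applied Statistics}, 6, 1430--1451.

Schilling, R. L., Song, R., and Vondra\v{c}ek, Z. (2012). \textit{Bernstein Functions}, 2nd ed. De Gruyter.

Schoenberg, I. J. (1938). Metric spaces and positive definite functions. \textit{Transactions of the American Mathematical Society}, 44, 522--536.

Tawn, J. A. (1990). Modelling multivariate extreme value distributions. \textit{Biometrika}, 77, 245--253.

Zheng, X., Kottas, A., and Sans\'o, B. (2021a). Nearest-neighbor mixture models for non-Gaussian spatial processes. arXiv:2107.07736.

Zheng, X., Kottas, A., and Sans\'o, B. (2021b). Bayesian geostatistical modeling for discrete-valued processes. arXiv:2111.01840.

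\endgroup

\clearpage
\begin{center}
\Large\bf Supplementary Material
\end{center}
\appendix

\section{Proof of Proposition \ref{prop:discrete}}

If the copulas are compatible, then $Y(s)=Q_s^{-1}(U(s))$ has the required tables. Conversely, let $Y_m$ be a random vector with the tables \eqref{eq:pmf} for uniform marginals on $\{1,\dots,m\}$. The pair $(Y_m(s),Y_m(s'))/m$ has distribution function $C_{s,s'}(\lfloor mu\rfloor/m,\lfloor mv\rfloor/m)$, which tends to $C_{s,s'}(u,v)$. The vectors $Y_m/m$ lie in the compact set $[0,1]^{\D}$, and any weak limit point has the required pair copulas. \qed

\section{Proofs of Theorem \ref{thm:gumbel} and Corollary \ref{cor:outer}}

\subsection{Spectral processes}

Call $X$ a \emph{spectral process} if $X(s)>0$ almost surely and $\E X(s)=1$ for each $s$. For any spectral process, the field \eqref{eq:U} satisfies
\begin{equation}\label{eq:dehaan}
\Pr\{U(s_i)\le e^{-w_i},\ i=1,\dots,n\}=\exp\Big\{-\E\max_i w_iX(s_i)\Big\},\qquad w_i\ge0 .
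\end{equation}
This is the representation of de Haan (1984), and it follows from the void probability of a Poisson process. In particular, $U(s)$ is uniform. For $a_i\ge0$ with $\sum_ia_i=1$, define
\[
M(a_1,\dots,a_n)=\E\prod_{i=1}^nX(s_i)^{a_i}.
\]
By H\"older's inequality, $M\le1$. A product of independent spectral processes is a spectral process, and its transform $M$ is the product of theirs.

\begin{lemma}\label{lem:mellin}
The transform $M$ determines the law of $(U(s_1),\dots,U(s_n))$.
\end{lemma}

\begin{proof}
Let $\tilde\E$ denote expectation under the probability measure with density $X(s_n)$, and put $D_i=\log\{X(s_i)/X(s_n)\}$. Then $M(a)=\tilde\E\exp(\sum_{i<n}a_iD_i)$. Thus the Laplace transform of $(D_1,\dots,D_{n-1})$ is finite and known on a set with nonempty interior, which determines the law of this vector. The lemma follows from \eqref{eq:dehaan}, since $\E\max_iw_iX(s_i)=\tilde\E\max_iw_ie^{D_i}$.
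\end{proof}

\begin{lemma}\label{lem:pair}
Let $\beta>-1$, and suppose that a pair of sites has
\begin{equation}\label{eq:product}
M(a,1-a)=\prod_{k\ge1}\Big\{1+a(1-a)\frac{\beta^2}{k(k+\beta)}\Big\}^{-1},\qquad0\le a\le1 .
\end{equation}
Then its copula is Gumbel with $\alpha=-\beta$ if $\beta\le0$, and Galambos with $\theta=1/\beta$ if $\beta\ge0$.
\end{lemma}

\begin{proof}
Let $E_1,E_2$ be independent standard exponential variables, and put $\tilde X_i=E_i^\beta/\Gamma(1+\beta)$. These are the usual spectral variables of the two families (see Dombry et al., 2016). We have
\[
\E\tilde X_1^a\tilde X_2^{1-a}=\frac{\Gamma(1+a\beta)\,\Gamma(1+(1-a)\beta)}{\Gamma(1+\beta)}
=\prod_{k\ge1}\frac{k(k+\beta)}{(k+a\beta)\{k+(1-a)\beta\}}
\]
by Euler's product for the gamma function. The denominator equals $k(k+\beta)+a(1-a)\beta^2$, so this is \eqref{eq:product}. By Lemma \ref{lem:mellin}, we may compute the copula from $(\tilde X_1,\tilde X_2)$.

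A minimum of independent exponential variables is exponential. For $\beta=-\alpha<0$ this gives $\E\max(w\tilde X_1,w'\tilde X_2)=(w^{1/\alpha}+w'^{1/\alpha})^\alpha$. For $\beta=1/\theta>0$ it gives $\E\min(w\tilde X_1,w'\tilde X_2)=(w^{-\theta}+w'^{-\theta})^{-1/\theta}$, and the expected maximum is $w+w'$ minus this quantity. For $\beta=0$ the expected maximum is $\max(w,w')$. Now apply \eqref{eq:dehaan}.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $c_1,c_2,\dots$ be any variograms on $\D$ with $\sum_kc_k<\infty$ pointwise. Then \eqref{eq:X} defines a spectral process with
\begin{equation}\label{eq:M}
M(a_1,\dots,a_n)=\prod_{k\ge1}\Big\{1+\sum_{i<j}a_ia_j\,c_k(s_i,s_j)\Big\}^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
The kernel $H=\sum_k\varepsilon_kc_k$ is almost surely finite at each pair of sites. The series $Z(s)=\sum_k\sqrt{\varepsilon_k}Z_k(s)$ has independent centered terms with summable variances, so it converges almost surely. Given $(\varepsilon_k)$, the process $Z$ is centered Gaussian with covariance $H(s,o)+H(s',o)-H(s,s')$. Since $\sum_ia_i=1$, half the conditional variance of $\sum_ia_iZ(s_i)$ is
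\[
\sum_ia_iH(s_i,o)-\sum_{i<j}a_ia_jH(s_i,s_j).
\]
As $X(s)=\exp\{Z(s)-H(s,o)\}$, we obtain $M(a)=\E\exp\{-\sum_{i<j}a_ia_jH(s_i,s_j)\}$. Integrating over the $\varepsilon_k$ gives \eqref{eq:M}. The case $n=1$ gives $\E X(s)=1$.
\end{proof}

\subsection{Existence}

We use two standard facts.
\begin{enumerate}
\item[(F1)] Complete Bernstein functions are Bernstein functions. They include $1$ and $x$, and the class is closed under nonnegative linear combinations, under $(f,g)\mapsto\sqrt{fg}$, and under $f\mapsto x/f(x)$ for $f\not\equiv0$ (Schilling et al., 2012, Chapters 6 and 7).
\item[(F2)] If $f$ is a Bernstein function with $f(0)=f(0+)=0$ and $\gamma$ is a variogram, then $f\circ\gamma$ is a variogram (Berg et al., 1984, Chapter 3).
\end{enumerate}

Let $\gamma$ be a variogram. Since $c\gamma$ is also a variogram, we may take $c=1$. In the Gumbel case, write $\tau=\tau(\gamma)$. Then $\beta^2=(1-\tau)^2=\gamma\tau$ and $k+\beta=k-1+\tau$, so
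\[
k\,c_k=\frac{\gamma}{1+(k-1)/\tau(\gamma)} .
\]
By \eqref{eq:link} and (F1), $1/\tau(x)$ is a complete Bernstein function. Hence so is $x/\{1+(k-1)/\tau(x)\}$, and this function vanishes at $0$. In the Galambos case, $k\,c_k=\gamma/(k+\sqrt\gamma)$, and $x/(k+\sqrt x)$ is again a complete Bernstein function vanishing at $0$.

By (F2), each $c_k$ is a variogram in both cases. Also $c_k=O(k^{-2})$ pointwise. Lemma \ref{lem:gauss} applies, and \eqref{eq:M} with $n=2$ is \eqref{eq:product}. By Lemma \ref{lem:pair}, the field \eqref{eq:U} has the required pair copulas. This proves (b) and the sufficiency in (a).

\subsection{Necessity}

Let $(U,U')$ have the Gumbel copula with parameter $\alpha\in(0,1)$, and put $W=-\log U$ and $W'=-\log U'$. Let $\Lambda$ have Laplace transform $\exp(-x^\alpha)$ and be independent of $E_1,E_2$. Comparing joint survival functions shows that $(W,W')$ has the law of $((E_1/\Lambda)^\alpha,(E_2/\Lambda)^\alpha)$. Therefore
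\begin{equation}\label{eq:logvar}
\E(\log W-\log W')^2=\alpha^2\,\E\{\log(E_1/E_2)\}^2=\pi^2\alpha^2/3 .
\end{equation}
This also holds for $\alpha=0$. Since $\log W$ is square integrable, $\alpha^2$ is a variogram for every compatible assignment of Gumbel copulas.

Apply this to $\alpha_c=1-\tau(c\gamma)$. The kernels $\alpha_c^2/c=\gamma\,\tau(c\gamma)$ are variograms, and they converge pointwise to $\gamma$ as $c\downarrow0$. Hence $\gamma$ is a variogram, which completes (a).

\subsection{Invariance and mixing}

The transform \eqref{eq:M} depends on the sites only through the numbers $\gamma(s_i,s_j)$. The invariance in (c) follows from Lemma \ref{lem:mellin}.

For mixing, consider events $A=\{U(s_i)\le e^{-w_i},\,i\le n\}$ and $A'_h=\{U(s'_j+h)\le e^{-w'_j},\,j\le m\}$. Let $\bar w$ be the largest of the $w_i$ and $w'_j$. By \eqref{eq:dehaan},
\begin{align*}
0\le\log\frac{\Pr(A\cap A'_h)}{\Pr(A)\Pr(A'_h)}
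&=\E\min\Big\{\max_iw_iX(s_i),\ \max_jw'_jX(s'_j+h)\Big\}\\
&\le\bar w\sum_{i,j}\E\min\{X(s_i),X(s'_j+h)\}.
\end{align*}
Each term of the last sum equals $2-2^{\alpha}$ in the Gumbel case and $2^{-1/\theta}$ in the Galambos case. Both tend to $0$ as $\gamma\to\infty$. Events of this form are closed under intersection and generate the product $\sigma$-field, so the field is mixing. This proves Theorem \ref{thm:gumbel}. \qed

\medskip
In Example 1 with $\nu=2$ we have $\alpha^2\le\|h\|^2/\phi^2$. Since $U$ is a Lipschitz function of $\log W$, \eqref{eq:logvar} shows that the stationary field $U$ has a variogram of order $\|h\|^2$. It is therefore mean square differentiable.

\begin{proof}[Proof of Corollary \ref{cor:outer}]
Let $U$ be the Gumbel field, let $W=-\log U$, and let $\Lambda$ be an independent variable with Laplace transform $\psi$. Put $U^\psi(s)=\psi(W(s)/\Lambda)$. Then $U^\psi(s)\le u$ if and only if $W(s)\ge\Lambda\psi^{-1}(u)$. Conditioning on $\Lambda$ gives
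\[
\Pr\{U^\psi(s)\le u,\,U^\psi(s')\le v\}=\E\exp\big[-\Lambda\{\psi^{-1}(u)^{1/\alpha}+\psi^{-1}(v)^{1/\alpha}\}^\alpha\big],
\]
which is the stated copula.
\end{proof}

\section{Proof of Theorem \ref{thm:three}}

\subsection{Necessity in (a), and part (c)}

Let $(U_1,U_2,U_3)$ have the given pair copulas. In the Gumbel case put $V_i=-\log U_i$ and $\lambda=1/\alpha-1$. In the Clayton case put $V_i=U_i$ and $\lambda=\theta$. The probability $\Pr(V_i\le y,V_j>x)$ equals, respectively,
\[
e^{-x}-\exp\big[-x\{1+(y/x)^{1/\alpha}\}^\alpha\big]
\qquad\text{and}\qquad
y\Big[1-\{1+(y/x)^\theta(1-x^\theta)\}^{-1/\theta}\Big].
\]
In both cases, for $0<y\le x\le1/2$, it lies between two positive constant multiples of $y(y/x)^{\lambda_{ij}}$. For $p\in(0,1)$ and small $\epsilon$,
\[
\Pr(V_1\le\epsilon,V_3>\tfrac12)\le\Pr(V_1\le\epsilon,V_2>\epsilon^p)+\Pr(V_2\le\epsilon^p,V_3>\tfrac12).
\]
Letting $\epsilon\downarrow0$ gives $1+\lambda_{13}\ge\min\{1+(1-p)\lambda_{12},\ p(1+\lambda_{23})\}$. Take $p=(1+\lambda_{12})/(1+\lambda_{12}+\lambda_{23})$. Then $\lambda_{13}\ge\lambda_{12}\lambda_{23}/(1+\lambda_{12}+\lambda_{23})$, or equivalently
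\[
\frac{\lambda_{13}}{1+\lambda_{13}}\ge\frac{\lambda_{12}}{1+\lambda_{12}}\cdot\frac{\lambda_{23}}{1+\lambda_{23}} .
\]
The ratio $\lambda/(1+\lambda)$ is $\tau$ in the Gumbel case and $\theta/(1+\theta)$ in the Clayton case. Permuting the indices gives the other inequalities.

\subsection{Sufficiency in (a), and part (b)}

Write $\tau=e^{-r}$ and $\beta=\tau-1$. The coefficients \eqref{eq:ck} become
\[
c_1=2\cosh r-2,\qquad c_k=\frac{q_{k-1}(r)}{k}\quad(k\ge2),\qquad\text{where}\quad q_m(r)=\frac{(1-e^{-|r|})^2}{m+e^{-|r|}} .
\]
The kernel $c_1$ need no longer be a variogram. We treat the factors $k\ge2$ of \eqref{eq:product} by Lemma \ref{lem:gauss}, and the first factor by a separate construction.

\begin{lemma}\label{lem:q}
For $m\ge1$, the kernel $q_m(t-t')$ is a variogram on $\R$.
\end{lemma}

\begin{proof}
Put $g=1/m-q_m$ and $p(r)=e^{-|r|}/(m+e^{-|r|})$. Direct calculation gives
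\[
g(r)=\frac{(m+1)^2}{m}\,p(r)-e^{-|r|}.
\]
The function $q_m$ is a smooth function of $|r|$ and is $O(r^2)$ at $0$. Thus $g$ is twice continuously differentiable on $\R$, and $g,g',g''$ are integrable. For $r>0$ we have $p'=-p(1-p)$, and hence
\[
g-g''=\frac{(m+1)^2}{m}\,(3p^2-2p^3).
\]
The derivative of $3p^2-2p^3$ in $r$ is $-6p^2(1-p)^2$. It is negative and increasing on $(0,\infty)$, because $p$ decreases and $p\le1/2$. So $g-g''$ is even and continuous, and on $(0,\infty)$ it is convex and decreases to $0$. By P\'olya's criterion, its Fourier transform $(1+\omega^2)\hat g(\omega)$ is nonnegative. Hence $g$ is positive definite, and $q_m=g(0)-g$ is a variogram.
\end{proof}

For the first factor, attach to each site a real symmetric positive definite $2\times2$ matrix $P(s)$ with determinant $1$. Let $\xi\in\mathbb C^2$ have density $\pi^{-2}e^{-\|\xi\|^2}$, and put
\[
X^\circ(s)=\exp\{\|\xi\|^2-\xi^*P(s)\xi\}.
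\]
The complex Gaussian integral shows that $X^\circ$ is a spectral process with transform
\begin{equation}\label{eq:det}
M^\circ(a_1,\dots,a_n)=1\big/\det\Big\{\sum_ia_iP(s_i)\Big\}.
\end{equation}
For two such matrices, $\det\{aP+(1-a)P'\}=1+a(1-a)\{\tr(P^{-1}P')-2\}$. So $X^\circ$ supplies the first factor of \eqref{eq:product} at every pair, provided that
\begin{equation}\label{eq:trace}
\tr\{P(s)^{-1}P(s')\}=2\cosh r(s,s').
\end{equation}
Suppose that \eqref{eq:trace} holds and that $q_m(r(s,s'))$ is a variogram for every $m\ge1$. Multiply $X^\circ$ by an independent process from Lemma \ref{lem:gauss}, built from $c_2,c_3,\dots$. The product satisfies \eqref{eq:product}, and Lemma \ref{lem:pair} gives the required Gumbel copulas. It remains to check these two conditions.

\emph{Part (a).} By \eqref{eq:super}, the numbers $r_{ij}=-\log\tau_{ij}$ satisfy the triangle inequalities. Take $P(1)=I$ and $P(2)=\operatorname{diag}(e^{r_{12}},e^{-r_{12}})$. Let $P(3)$ be $\operatorname{diag}(e^{r_{13}},e^{-r_{13}})$ conjugated by a rotation. As the angle runs from $0$ to $\pi/2$, the trace $\tr\{P(2)^{-1}P(3)\}$ moves continuously from $2\cosh(r_{12}-r_{13})$ to $2\cosh(r_{12}+r_{13})$. Some angle therefore gives $2\cosh r_{23}$, and \eqref{eq:trace} holds.

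By Lemma \ref{lem:q}, $\sqrt{q_m}$ is subadditive. It is also increasing on $[0,\infty)$. Thus the three numbers $\sqrt{q_m(r_{ij})}$ satisfy the triangle inequalities and are the sides of a possibly degenerate Euclidean triangle. Their squares form a variogram, as required.

\emph{Part (b).} Take $\phi=1$, $r(t,t')=|t-t'|$ and $P(t)=\operatorname{diag}(e^t,e^{-t})$. Then \eqref{eq:trace} holds, and Lemma \ref{lem:q} gives the second condition. The determinant in \eqref{eq:det} is $(\sum_ia_ie^{t_i})(\sum_ia_ie^{-t_i})$, which is invariant under translation. The transform of the other factor is also invariant, so the process is stationary by Lemma \ref{lem:mellin}. It is mixing by the argument of Section B.4. \qed

\section{Proof of Theorem \ref{thm:rough}}

\subsection{Two limits shared by the three families}

Let $(U,U')$ have distribution function $C_\theta$. From Table \ref{tbl:fam}, for $0<u<1$ and $\theta\to\infty$,
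\begin{equation}\label{eq:diag}
\theta\{u-C_\theta(u,u)\}\ \longrightarrow\ u\log2,\quad \log 2,\quad(1-u)\log2
\end{equation}
for the Clayton, Frank and Joe families, respectively. Put $\delta(\theta)=\Pr(U\le\frac12<U')=\frac12-C_\theta(\frac12,\frac12)$. Then $\theta\delta(\theta)$ has a finite positive limit. Also, $\delta$ is bounded away from zero on bounded parameter sets, so $\delta(\theta)\to0$ if and only if $\theta\to\infty$.

Next, put $(V,V')=(1-U,1-U')$ for the Clayton family and $(V,V')=(U,U')$ for the other two. For $x,y\ge0$,
\begin{equation}\label{eq:corner}
\theta\Pr(V\le x/\theta,\ V'\le y/\theta)\ \longrightarrow\ x+y-\log(e^x+e^y-1).
\end{equation}
For the Clayton family, the left side is $x+y+\theta\{C_\theta(1-x/\theta,1-y/\theta)-1\}$, and $(1-x/\theta)^{-\theta}\to e^x$. For the Frank and Joe families, $\theta C_\theta(x/\theta,y/\theta)$ tends to $-\log(e^{-x}+e^{-y}-e^{-x-y})$, which is the same function. The convergence in \eqref{eq:corner} is locally uniform, since the functions are monotone and the limit is continuous.

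\subsection{The limiting pair measures are incompatible}

For $j\ge1$ and $x,y\ge0$, define
\[
F_j(x,y)=j\log\big\{1+e^{(y-x)/j}-e^{-x/j}\big\},\qquad
G_j(x,y)=-\frac{\partial F_j}{\partial x}=\frac{e^{y/j}-1}{e^{x/j}+e^{y/j}-1}.
\]

\begin{lemma}\label{lem:no}
Let $\sigma$ be a sufficiently large even integer, and let $N=\sigma^2$. There is no measure $\mu$ on $[0,\infty]^{N+1}$, with coordinates $S_0,\dots,S_N$, such that for all $x,y\in[0,\infty)$, all $j\in\{1,2,N\}$ and all admissible $t$,
\begin{equation}\label{eq:mu}
\mu\{S_t\le y\}=y,\qquad\mu\{S_t>x,\ S_{t+j}\le y\}=F_j(x,y).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\mu$ exists. By \eqref{eq:mu}, each $S_t$ has Lebesgue marginal on $[0,\infty)$, and $G_j(x,\cdot)$ is the conditional distribution function of $S_{t+j}$ given $S_t=x$. All asymptotic statements below refer to $\sigma\to\infty$.

\emph{Step 1: large upward steps are rare.} Let $\mathcal E_1$ be the set on which $S_t\le6N$ and $S_{t+1}>S_t+2\sigma$ for some $t<N$. Since
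\[
1-G_1(x,x+2\sigma)=\frac{e^x}{e^x+e^{x+2\sigma}-1}\le e^{-2\sigma},
\]
we have $\mu(\mathcal E_1)\le6N^2e^{-2\sigma}=o(e^{-\sigma})$.

\emph{Step 2: paths are nearly straight away from zero.} For $I_0,I_1,I_2\in\{0,1\}$,
\[
I_0(1-I_1)I_2+(1-I_0)I_1(1-I_2)=I_0(1-I_1)+I_1(1-I_2)-I_0(1-I_2).
\]
Take levels $x,y\ge0$ with $z=2y-x\ge0$. Apply this identity to the indicators of $\{S_{t-1}>x\}$, $\{S_t>y\}$ and $\{S_{t+1}>z\}$. It shows that the set
\[
R_t(x,y)=\{S_{t-1}>x,\ S_t\le y,\ S_{t+1}>z\}\cup\{S_{t-1}\le x,\ S_t>y,\ S_{t+1}\le z\}
\]
has measure $F_1(x,y)+F_1(y,z)-F_2(x,z)$. Each of the first two terms is at most $\log(1+e^{y-x})$. Since $\log$ is $1$-Lipschitz on $[1,\infty)$,
\[
F_2(x,z)=2\log(1+e^{y-x}-e^{-x/2})\ge2\log(1+e^{y-x})-2e^{-x/2}.
\]
Hence $\mu(R_t(x,y))\le2e^{-x/2}$.

Put $\eta=N^{-3}$. Let $\mathcal E_2$ be the union of the sets $R_t(x,y)$ over $1\le t<N$ and over $x,y\in\eta\mathbb Z\cap[N/2,2\sigma N]$ with $2y\ge x$. Then
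\[
\mu(\mathcal E_2)\le N(2\sigma N^4)^2\cdot2e^{-N/4}=o(e^{-\sigma}).
\]
We claim that, outside $\mathcal E_2$,
\begin{equation}\label{eq:straight}
\left.\begin{array}{c}S_{t-1},S_t\in[N-1,\sigma N+2]\\[2pt] S_{t-1}-S_t\le\sigma+4\end{array}\right\}
\quad\Longrightarrow\quad|S_{t+1}-2S_t+S_{t-1}|\le3\eta .
\end{equation}
Suppose first that $S_{t+1}>2S_t-S_{t-1}+3\eta$. Let $x$ be the largest point of $\eta\mathbb Z$ strictly below $S_{t-1}$, and let $y$ be the smallest one at or above $S_t$. Then $2y-x<S_{t+1}$, so the path lies in the first part of $R_t(x,y)$. If instead $S_{t+1}<2S_t-S_{t-1}-3\eta$, let $x$ be the smallest grid point at or above $S_{t-1}$, and let $y$ be the largest one strictly below $S_t$. Then $2y-x>S_{t+1}$, so the path lies in the second part. In both cases the hypotheses in \eqref{eq:straight} ensure that $x,y\in[N/2,2\sigma N]$ and $2y\ge x$. This proves the claim.

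\emph{Step 3: steep paths end low.} Put $\Delta=S_0-S_1$ and $L_t=S_0-t\Delta$, so that $L$ is the straight line through the first two coordinates. Define
\begin{align*}
\mathcal A&=\{\sigma N<S_0\le\sigma N+1,\ \ -N<L_N\le6N\},\\
\mathcal B&=\{\sigma N<S_0\le\sigma N+1,\ \ S_N\le6N+1\}.
\end{align*}
We show that $\mathcal A\setminus(\mathcal E_1\cup\mathcal E_2)\subset\mathcal B$. Take a path in the first set. It has $\sigma-6\le\Delta\le\sigma+2$. Let $T$ be the largest $t\le N$ with $L_t\ge N$. We claim that
\[
|S_t-L_t|\le\tfrac32\eta\,t(t-1)\le1,\qquad0\le t\le T.
\]
This holds for $t=0,1$. If it holds up to some $t<T$, then the hypotheses in \eqref{eq:straight} hold at the indices $1,\dots,t$. Summing the second differences twice gives the bound at $t+1$.

If $T=N$, then $S_N\le L_N+1\le6N+1$. If $T<N$, then $L_T<N+\Delta$, and so
\[
N-T=(L_T-L_N)/\Delta<2N/\Delta+1 .
\]
Consequently,
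\[
S_T+2\sigma(N-T)\le N+\sigma+3+\frac{4\sigma N}{\sigma-6}+2\sigma=5N+o(N)\le6N .
\]
The path is outside $\mathcal E_1$, so induction gives $S_t\le S_T+2\sigma(t-T)\le6N$ for $T\le t\le N$. In either case the path lies in $\mathcal B$.

\emph{Step 4: comparison of masses.} Steps 1--3 give $\mu(\mathcal A)\le\mu(\mathcal B)+o(e^{-\sigma})$. On the other hand,
\begin{align*}
\mu(\mathcal A)&=\int_{\sigma N}^{\sigma N+1}\Big\{G_1\Big(x,x-\frac xN+6\Big)-G_1\Big(x,x-\frac xN-1\Big)\Big\}\,dx=\{e^6-e^{-1}+o(1)\}\,e^{-\sigma},\\
\mu(\mathcal B)&=\int_{\sigma N}^{\sigma N+1}G_N(x,6N+1)\,dx=\{e^6-1+o(1)\}\,e^{-\sigma}.
\end{align*}
None of the error bounds depends on $\mu$. Since $e^{-1}<1$, we have a contradiction for all large $\sigma$.
\end{proof}

\subsection{Proof of part (a)}

Fix $N$ as in Lemma \ref{lem:no}, and suppose that no choice of $\kappa$ and $\theta_0$ works. Then, for one of the three families, there is a sequence of vectors $(U_0,\dots,U_N)$ as in (a) along which
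\[
\theta_N\to\infty,\qquad\liminf\theta_1/\theta_N\ge N .
\]
A downcrossing or upcrossing of the level $1/2$ over a long lag requires one over a shorter lag. As $N$ is even, the union bound gives
\[
\delta(\theta_N)\le\tfrac12N\,\delta(\theta_2)\le N\,\delta(\theta_1).
\]
Since $\theta_1\to\infty$, it follows that $\theta_2\to\infty$. Multiply these inequalities by $\theta_1$ and use the convergence of $\theta\delta(\theta)$. Together with $\liminf\theta_1/\theta_N\ge N$, this yields $\theta_1/\theta_j\to j$ for $j\in\{1,2,N\}$.

Define $V_t$ from $U_t$ as in Section D.1, and put $S_t=\theta_1V_t$. Consider $\theta_1$ times the law of $(S_0,\dots,S_N)$, as a measure on the locally compact space $[0,\infty]^{N+1}\setminus\{(\infty,\dots,\infty)\}$. It gives mass $\min(y,\theta_1)$ to $\{S_t\le y\}$. Every compact set lies in $\bigcup_t\{S_t\le y\}$ for some finite $y$, so a subsequence of these measures converges vaguely to a measure $\mu$. Each coordinate has Lebesgue marginal on $[0,\infty)$ under $\mu$. The sets $\{S_t>x,S_{t+j}\le y\}$ are therefore relatively compact with $\mu$-null boundary. By \eqref{eq:corner},
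\[
\mu\{S_t>x,\ S_{t+j}\le y\}=y-j\Big\{\frac{x+y}{j}-\log(e^{x/j}+e^{y/j}-1)\Big\}=F_j(x,y).
\]
This contradicts Lemma \ref{lem:no} and proves (a).

\subsection{Proof of part (b)}

Choose $h_0$ so that the hypothesis holds, with $\theta(h)\ge\theta_0$, on $(0,h_0]$. Part (a), applied to $U(0),U(h),\dots,U(Nh)$, gives
\begin{equation}\label{eq:iter}
\theta(h)\le N^{1-\kappa}\,\theta(Nh),\qquad0<h\le h_0/N .
\end{equation}
The function $h\mapsto\delta(\theta(h))=\Pr\{U(0)\le\frac12<U(h)\}$ is positive on $(0,h_0]$. It is continuous there, because its values at $h$ and $h'$ differ by at most $\delta(\theta(|h-h'|))$, which tends to $0$ with $|h-h'|$. Hence $\theta$ is bounded on $[h_0/N,h_0]$, say by $B_0$.

For $h\le h_0$, choose the integer $m\ge0$ with $N^mh\in(h_0/N,h_0]$. Iterating \eqref{eq:iter} gives
\[
\theta(h)\le N^{m(1-\kappa)}B_0\le B_0\,(h_0/h)^{1-\kappa}.
\]
Finally, $\E|U-U'|=2\int_0^1\{u-C_\theta(u,u)\}\,du$. By \eqref{eq:diag} and Fatou's lemma, this is at least a positive constant times $1/\theta$ for large $\theta$. The bound on $\theta(h)$ now gives $\E|U(t+h)-U(t)|\ge b\,h^{1-\kappa}$ for small $h$, which rules out mean square differentiability. \qed

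\end{document}
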